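# A short solution of Schied's control problem with fuel constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schied (2013) expressed the solution of a stochastic control problem with fuel constraint through a singular log-Laplace functional of a Dawson–Watanabe superprocess. We prove his theorem using the Markov property, Fubini's theorem, convexity and monotone convergence. The proof needs no stochastic calculus, no comparison principle and no estimate of the rate of blow-up. It also shows that two hypotheses of the theorem can be omitted.

## 1. Introduction

Log-Laplace functionals of superprocesses solve semilinear parabolic equations, including equations with infinite terminal data; see Dynkin (1992). Schied (2013) discovered that they also solve the problem of minimizing

$$
E_{0,z}\Big[\int_0^T|\dot x(t)|^p\,\eta(Z_t)\,dt+\int_{[0,T]}|x(t)|^p\,A(dt)\Big]
$$

over adapted, absolutely continuous paths with $x(0)=x_0$ and $x(T)=0$. Here $Z$ is a Markov process, $\eta$ is a positive function and $A$ is a nonnegative additive functional. In financial terms, $x$ is an asset position that must be closed by time $T$ under price impact.

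The minimizer $x^*$ decays at the relative rate $(v_\infty/\eta)^{1/(p-1)}$, where $v_\infty$ is a log-Laplace functional that explodes at time $T$. The explosion must be fast enough to force $x^*(T)=0$ and slow enough to leave the cost finite. Most of the original proof is devoted to this balance. We show that the rate of explosion need not be studied at all.

### 1.1. The idea of the proof

Replace the constraint by the penalty $k|x(T)|^p$. The corresponding log-Laplace functional $v_k$ solves an integral equation with integrable data. Integrating this equation against $x^p$ shows that the penalized problem has value $v_k(0,z)$ when $x_0=1$, and identifies its minimizer $x_k$.

Since $v_k$ increases to $v_\infty$, we have $x_k\ge x^*$. We may therefore lower $x_k$ to $x^*$ in the formula for the penalized value, while keeping the relative rate of $x_k$. Every term of the resulting expression increases with $k$, and the whole is bounded by the cost of the linear strategy. Monotone convergence then gives the fuel constraint and the optimal bound on the cost together.

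### 1.2. Relation to earlier work

Penalization and the cost identity (3.2) below are taken from Schied (2013), who derives the identity by Itô's formula after regularizing a martingale and examining its terminal limit. To show that $x^*$ is admissible and has finite cost, he proves a maximum principle, computes conditional expectations of $J$-functionals given the total mass, and deduces sharp two-sided bounds on $v_\infty$. None of these results is used here.

The closest alternative is the method of Ankirchner, Jeanblanc and Kruse (2014), extended by Kruse and Popier (2016), which uses backward stochastic differential equations. After solving the penalized equations, these authors derive a priori bounds from comparison theorems and prove convergence of the martingale parts. They then show that the limit solves the equation before $T$ and explodes at $T$, and verify $x^*$ by stochastic calculus. Our argument omits these steps, because it never needs an equation for $v_\infty$. Their theorems also do not contain Schied's: they require $A$ to be absolutely continuous, and they impose conditions on the filtration and further moment conditions. Recent multidimensional work likewise proceeds through the singular equation; see Ackermann, Kruse, Petrov and Popier (2026) and Fu, Ruf, Shi and Xu (2026).

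Some other ingredients are familiar. The reduction to monotone strategies and the bound furnished by the linear strategy both appear in Ankirchner, Jeanblanc and Kruse (2014). That bounded penalized values enforce a constraint in the limit is the classical principle of the penalty method. Convergence of penalized liquidation strategies is known in several models; see Section 3.4 of Fu, Horst and Xia (2022) and the references there. Our contribution is to obtain (3.2) from Fubini's theorem and to replace the analysis of the singularity by Steps 2 and 3 of Section 4.1.

### 1.3. Plan of the paper

Section 2 recalls the objects occurring in the theorem and states the results. Section 3 proves the cost identity, and Section 4 deduces the theorems from it.

## 2. Setup, preliminaries, and main results

### 2.1. Assumptions and preliminaries

**2.1.1. The Markov process.** Let $Z=(Z_t,\mathcal F(I),P_{r,y})$ be a time-inhomogeneous right process on a metrizable Luzin space $S$, as in Dynkin (1994, Section 2.2). Fix $T>0$, $z\in S$ and $p\ge2$, and put $\beta=1/(p-1)$. Let $\eta:S\to(0,\infty)$ be measurable, and suppose that for some constant $c_T$,

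$$
c_T^{-1}\eta(y)\le E_{r,y}[\eta(Z_t)]\le c_T\,\eta(y),\qquad 0\le r\le t\le T,\ y\in S. \tag{2.1}
$$

We abbreviate $P=P_{0,z}$, $E=E_{0,z}$, $\mathcal F_t=\mathcal F[0,t]$ and $\eta_t=\eta(Z_t)$.

As in Schied (2013), $\mathcal A^1_T$ consists of the nonnegative additive functionals $B$ in the class of Dynkin (1991) that carry no mass after $T$ and satisfy $E_{r,y}[B[r,T]]<\infty$ for all $(r,y)$. Dynkin's class is obtained by limiting operations from finite sums $\sum_i f_i(Z_{t_i})\delta_{t_i}$. Its precise description plays no role below.

**2.1.2. Strategies and costs.** A *relaxed strategy* is a process $x(t)=x_0+\int_0^t\dot x(s)\,ds$, where $\dot x$ is progressively measurable and integrable. It is *admissible* if $x(T)=0$ $P$-a.s. Indistinguishable strategies are identified. For $B\in\mathcal A^1_T$, let

$$
C_B(x)=E\Big[\int_0^T\eta_t|\dot x(t)|^p\,dt+\int_{[0,T]}|x(t)|^p\,B(dt)\Big]\in[0,\infty].
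$$

**2.1.3. The superprocess and its $J$-functionals.** These objects occur in the statement of the theorem, so we recall their definition.

Take a right process and a bounded, positive, measurable function $b(t,y)$. Dynkin (1991, Theorems 1.1 and 1.2) constructs the superprocess $\tilde X$ with this motion and with branching mechanism $b(t,y)\xi^{1+\beta}$. To each $B\in\mathcal A^1_T$ he attaches a variable $\tilde J_B\ge0$, which is additive in $B$ and equals $\langle f,\tilde X_t\rangle$ when $B=f(Z_t)\delta_t$. For initial measure $\mu$ at time $r$, the expectation of $e^{-\tilde J_B}$ is $e^{-\langle u(r,\cdot),\mu\rangle}$. Here $u\ge0$ is measurable and, with $\tilde E$ denoting expectation for the motion,

$$
u(r,y)+\tilde E_{r,y}\Big[\int_r^T b(t,Z_t)\,u(t,Z_t)^{1+\beta}\,dt\Big]=\tilde E_{r,y}\big[B[r,T]\big]. \tag{2.2}
$$

The superprocess $(X_t,\mathbb P_{r,\mu})$ in Schied's theorem is an $h$-transform of such a process; see Schied (1999) and Engländer and Pinsky (1999). Put $h(r,y)=E_{r,y}[\eta(Z_T)]$. Take as motion $Z$ under the laws $\eta(Z_T)P_{r,y}/h(r,y)$, and take $b=\beta^{-1}(h/\eta)^\beta$, which is bounded by (2.1). Start $\tilde X$ from $h(r,\cdot)\mu$ and define

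$$
X_t=\tilde X_t/h(t,\cdot),\qquad J_B=\tilde J_{B_h},\qquad\text{where } B_h(dt)=B(dt)/h(t,Z_t).
$$

For $B\in\mathcal A^1_T$, set $v_B(r,y)=-\log\mathbb E_{r,\delta_y}[e^{-J_B}]$. Then $v_B=hu$, where $u$ solves (2.2) for $B_h$. Multiply that equation by $h(r,y)$ and use that $h(t,Z_t)$ is the optional projection of $\eta(Z_T)$. This gives the *log-Laplace equation*

$$
v_B(r,y)+E_{r,y}\Big[\int_r^T\frac{v_B(t,Z_t)^{1+\beta}}{\beta\,\eta(Z_t)^\beta}\,dt\Big]=E_{r,y}\big[B[r,T]\big]<\infty. \tag{2.3}
$$

By construction, if $f\ge0$ and $E_{r,y}[f(Z_T)]<\infty$ for all $(r,y)$, then

$$
B+f(Z_T)\delta_T\in\mathcal A^1_T\qquad\text{and}\qquad J_{B+f(Z_T)\delta_T}=J_B+\langle f,X_T\rangle. \tag{2.4}
$$

The defining properties (2.3) and (2.4) are all that we use about $X$. We do not need uniqueness of solutions to (2.3).

### 2.2. Statement of the results

**Theorem 2.1.** *Assume (2.1) and let $A\in\mathcal A^1_T$. Define*

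$$
v_\infty(r,y)=-\log\mathbb E_{r,\delta_y}\big[e^{-J_A}\mathbf 1_{\{X_T=0\}}\big],\qquad
x^*(t)=x_0\exp\Big(-\int_0^t\frac{v_\infty(s,Z_s)^\beta}{\eta(Z_s)^\beta}\,ds\Big).
$$

*Then $x^*$ is admissible, it is the unique minimizer of $C_A$ among admissible strategies, and*

$$
C_A(x^*)=|x_0|^p\,v_\infty(0,z)<\infty .
$$

**Remark 2.2.** This is Theorem 2.7 of Schied (2013), and it includes his Theorem 2.3 as the case $\eta\equiv1$. We have omitted two of his hypotheses:

- (i) $E_{t,y}[\eta(Z_T)]\to\eta(y)$ uniformly in $y$ as $t\uparrow T$;
- (ii) $\int_0^TE[\eta_t^{1-q}A[t,T]^q]\,dt<\infty$, where $q=1+\beta$.

Both can fail under our assumptions. Let $Z$ be Brownian motion on $\mathbb R$ and $\eta=1+\mathbf 1_{(0,\infty)}$. Then (2.1) holds with $c_T=2$, while (i) fails at $y=0$. With $f(y)=|y|^{-1/q}$ for $y\ne0$ and $f(0)=0$, the functional $A=f(Z_{T/2})\delta_{T/2}$ belongs to $\mathcal A^1_T$ and violates (ii).

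The unconstrained problem is solved along the way.

**Theorem 2.3.** *Assume (2.1) and let $B\in\mathcal A^1_T$. The unique minimizer of $C_B$ among relaxed strategies is $x_0\exp(-\int_0^t(v_B(s,Z_s)/\eta_s)^\beta ds)$, and its cost is $|x_0|^pv_B(0,z)$.*

By (2.4), the choice $B=A+\varrho(Z_T)\delta_T$ gives Theorem 2.8 of Schied (2013). His assumptions that $A\{T\}=0$ and that $E_{t,Z_t}[\varrho(Z_T)]\to\varrho(Z_T)$ are not needed.

## 3. Auxiliary results on log-Laplace functionals

The first lemma compensates for the fact that $\eta$ need not be bounded away from zero.

**Lemma 3.1.** *If $f$ is progressively measurable with values in $[0,\infty]$ and $E\int_0^T\eta_tf_t\,dt<\infty$, then $\int_0^Tf_t\,dt<\infty$ a.s.*

*Proof.* The Markov property and (2.1) give $E[\eta_T\mid\mathcal F_t]\le c_T\eta_t$. Hence $E[\eta_T\int_0^Tf_t\,dt]\le c_TE\int_0^T\eta_tf_t\,dt<\infty$, and $\eta_T>0$. ∎

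Let $\mathcal D$ be the set of nonnegative, nonincreasing relaxed strategies with $x(0)=1$. For $\xi,\zeta\ge0$, put

$$
\phi(\xi,\zeta)=\xi^p-p\,\xi\,\zeta^{p-1}+(p-1)\zeta^p .
$$

Young's inequality gives $\phi\ge0$, and clearly $\phi(\zeta,\zeta)=0$. For $B\in\mathcal A^1_T$, define

$$
a_B(t)=\big(v_B(t,Z_t)/\eta_t\big)^\beta,\qquad x_B(t)=\exp\Big(-\int_0^ta_B(s)\,ds\Big). \tag{3.1}
$$

These processes are progressively measurable because $Z$ is right continuous.

**Proposition 3.2.** *For every $x\in\mathcal D$,*

$$
C_B(x)=v_B(0,z)+E\int_0^T\eta_t\,\phi\big(|\dot x(t)|,\,a_B(t)x(t)\big)\,dt. \tag{3.2}
$$

*Moreover, $x_B\in\mathcal D$ and $C_B(x_B)=v_B(0,z)$.*

*Proof.* Write $a=a_B$. The integrand in (2.3) equals $(p-1)\eta_ta(t)^p$. Hence $E\int_0^T\eta_ta(t)^p\,dt<\infty$, and the signed random measure

$$
M(dt)=B(dt)-(p-1)\,\eta_t\,a(t)^p\,dt
$$

has integrable total variation on $[0,T]$. By (2.3) and the Markov property,

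$$
E\big[M[0,T]\big]=v_B(0,z),\qquad E\big[M[t,T]\bigm|\mathcal F_t\big]=v_B(t,Z_t)=\eta_t\,a(t)^{p-1}.
$$

We have $x(s)^p=1-\int_0^sg(t)\,dt$, where $g=p\,x^{p-1}|\dot x|$ is nonnegative and progressively measurable, and $\int_0^Tg\,dt\le1$. Fubini's theorem therefore applies, with all integrals absolutely convergent. Conditioning on $\mathcal F_t$ in the second step, we obtain

$$
\begin{aligned}
E\int_{[0,T]}x(s)^p\,M(ds)&=v_B(0,z)-\int_0^TE\big[g(t)\,M[t,T]\big]\,dt\\
&=v_B(0,z)-E\int_0^T\eta_t\,p\,|\dot x(t)|\,\big(a(t)x(t)\big)^{p-1}dt .
\end{aligned}
$$

Adding $E\int_0^T\eta_t\big(|\dot x|^p+(p-1)(ax)^p\big)\,dt\in[0,\infty]$ to both sides gives (3.2).

By Lemma 3.1, $a^p$ is a.s. integrable on $[0,T]$, and hence so is $a$. Thus $x_B\in\mathcal D$ and $|\dot x_B|=ax_B$, so the last term of (3.2) vanishes for $x=x_B$. ∎

## 4. Proofs of the main results

### 4.1. Proof of Theorem 2.1

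Let $x_0=1$ for now. Write $v_k,a_k,x_k$ for $v_B,a_B,x_B$ with $B=A+k\delta_T$, $k\in\mathbb N$. The corresponding cost is $C_A(x)+kE[|x(T)|^p]$. By (2.4) and dominated convergence,

$$
v_k(r,y)=-\log\mathbb E_{r,\delta_y}\big[e^{-J_A-k\langle1,X_T\rangle}\big]\ \uparrow\ v_\infty(r,y).
$$

Consequently $a_k\uparrow a:=(v_\infty(\cdot,Z)/\eta(Z))^\beta$, and $x_k\ge x^*=\exp(-\int_0^\cdot a\,ds)$.

*Step 1: Every admissible strategy costs at least $v_\infty(0,z)$.* Given an admissible $x$, let

$$
\hat x(t)=\Big(1-\int_0^t\dot x(s)^-\,ds\Big)^+ .
$$

Then $\hat x\in\mathcal D$, $\hat x\le|x|$ and $|\dot{\hat x}|\le|\dot x|$. In particular $\hat x(T)=0$, so $\hat x$ pays no penalty. By (3.2), $C_A(x)\ge C_A(\hat x)\ge v_k(0,z)$. Now let $k\to\infty$.

*Step 2: $v_\infty(0,z)<\infty$ and $x^*\in\mathcal D$.* The linear strategy $\ell(t)=1-t/T$ is admissible, and by (2.1),

$$
C_A(\ell)\le c_T\,\eta(z)\,T^{1-p}+E\big[A[0,T]\big]<\infty .
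$$

So $v_\infty(0,z)<\infty$ by Step 1.

Since $\phi(1/T,\zeta)$ grows like $\zeta^p$, there is a constant $c$ with $\zeta\le c+\phi(1/T,\zeta)$ for all $\zeta\ge0$. Applying (3.2) to $\ell$, we get for every $k$

$$
E\int_0^T\eta_t\,a_k(t)\,\ell(t)\,dt\le c\,E\int_0^T\eta_t\,dt+C_A(\ell)<\infty .
$$

By monotone convergence and Lemma 3.1, $\int_0^Ta\ell\,dt<\infty$ a.s. Thus $a$ is a.s. integrable on $[0,t]$ for every $t<T$, and for these $t$,

$$
x^*(t)=1-\int_0^ta(s)\,x^*(s)\,ds .
$$

Monotone convergence extends this equality to $t=T$. Hence $x^*\in\mathcal D$, with $|\dot x^*|=ax^*$.

*Step 3: $x^*$ is admissible and costs at most $v_\infty(0,z)$.* By Proposition 3.2 and the inequality $x_k\ge x^*$,

$$
\begin{aligned}
v_k(0,z)&=E\Big[\int_0^T\eta_t\,(a_kx_k)^p\,dt+\int_{[0,T]}x_k^p\,dA+k\,x_k(T)^p\Big]\\
&\ge E\Big[\int_0^T\eta_t\,(a_kx^*)^p\,dt+\int_{[0,T]}(x^*)^p\,dA+k\,x^*(T)^p\Big].
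\end{aligned}
$$

The left side increases to the finite number $v_\infty(0,z)$. The last term on the right therefore forces $x^*(T)=0$ a.s. The other two terms increase to $C_A(x^*)$ by monotone convergence. So $C_A(x^*)\le v_\infty(0,z)$, and by Step 1, $x^*$ is a minimizer with cost $v_\infty(0,z)$.

*Step 4: Uniqueness.* If $x$ is another admissible minimizer, then $(x+x^*)/2$ is admissible. Since $|\cdot|^p$ is strictly convex, $\eta>0$ and the minimum is finite, this midpoint would cost strictly less unless $\dot x=\dot x^*$ $P\otimes dt$-a.e. Hence $x=x^*$.

Finally, for $x_0\ne0$, the bijection $x\mapsto x/x_0$ reduces the theorem to the case $x_0=1$ and divides costs by $|x_0|^p$. For $x_0=0$, the strategy $x^*\equiv0$ is the only one with zero cost. ∎

**Remark 4.1.** The upper bound on the blow-up in Proposition 3.7 of Schied (2013) is now a consequence of the theorem. Start the problem at $(r,y)$ with $r<T$ and use the linear strategy. Since $E_{r,y}[\eta(Z_t)]\le c_TE_{r,y}[h(t,Z_t)]=c_Th(r,y)$, we find

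$$
v_\infty(r,y)\le E_{r,y}\big[A[r,T]\big]+c_T\,h(r,y)\,(T-r)^{-1/\beta}.
$$

### 4.2. Proof of Theorem 2.3

As above, it suffices to treat $x_0=1$. For any relaxed strategy $x$, the strategy $\hat x\in\mathcal D$ of Step 1 satisfies $C_B(x)\ge C_B(\hat x)$. By Proposition 3.2, $C_B(\hat x)\ge v_B(0,z)=C_B(x_B)$. Uniqueness follows as in Step 4. ∎
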